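\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\theoremstyle{plain}
\newtheorem{thdef}{Theorem-Definition}[section]
\newtheorem{theo}[thdef]{Theorem}
\newtheorem{lem}[thdef]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thdef]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}

\def\R{\mathbb R}\def\Z{\mathbb Z}\def\P{\mathbb P}\def\E{\mathbb E}
\def\Rb{\overline{\mathbb R}}
\def\U{\mathcal U}\def\cL{\mathcal L}\def\X{\mathcal X}\def\cR{\mathcal R}
\def\gu{\overline\gamma}\def\gl{\underline\gamma}
\def\hA{\widehat A}\def\hf{\widehat f}

\title{A law of large numbers, uniform in the initial condition,
for random max-plus and min-max-plus systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the products $A^n=A(n-1)\cdots A(0)$ of a stationary ergodic sequence of
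maps, taken in a class that contains max-plus matrices and min-max-plus functions.
The classical law of large numbers concerns the orbit $A^n0$. We determine the
first order behavior of the map $A^n$ itself: almost surely, and uniformly in the
initial condition, $A^n=\hA^n\Phi^n+o(n)$. Here $\hA^n$ is the Boolean skeleton of
$A^n$, and $\Phi$ is a piecewise affine flow computed from finitely many Lyapunov
exponents. No structural or mixing hypothesis is made, and our only growth
condition is necessary and sufficient. As consequences, we obtain:
\begin{enumerate}[-]
\item the growth rate of every entry of a product of random max-plus matrices,
\item a formula for all the limit points of $\frac1nA^n0$,
\item a minimax criterion for the existence of the cycle time of i.i.d.\
min-max-plus systems.
\end{enumerate}
\end{abstract}

\section{Introduction}
\subsection{Model}
Let $[d]=\{1,\dots,d\}$ and $\Rb=[-\infty,+\infty]$. We denote by $\U$ the set of
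continuous maps $f:\Rb^d\to\Rb^d$ that preserve the coordinatewise order and are
additively homogeneous: $f(x+h)=f(x)+h$ for $h\in\R$, where $h$ is added to every
coordinate. This set is stable under composition, and it contains:
\begin{enumerate}[-]
\item the max-plus matrices, which act by
$(Ax)_i=\max\{A_{ij}+x_j: A_{ij}\ne-\infty\}$, rows of $-\infty$ being allowed,
\item the min-max-plus functions, that is the finite minima of such maps,
\item the maps $\log\circ M\circ\exp$, where $M$ is a nonnegative matrix.
\end{enumerate}

Throughout, $(\Omega,\theta,\P)$ is an invertible ergodic system, $A$ is a random
element of $\U$, and $A(n)=A\circ\theta^n$. For integers $s\le t$ and $n\ge0$, we set
$$A^{s,t}=A(t-1)\cdots A(s),\qquad A^n=A^{0,n},\qquad A^{-n}=A^{-n,0},$$
$$x(n,x_0)=A^nx_0,\qquad y(n,x_0)=A^{-n}x_0 .$$
We write $\|x-y\|=\inf\{r\ge0: y-r\le x\le y+r\}\in[0,+\infty]$, so that equal
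infinite coordinates are at distance $0$, and $\|f-g\|=\sup_x\|fx-gx\|$. Order
preserving, additively homogeneous maps are nonexpansive for this distance.

\subsection{Law of large numbers}
The limit of $\frac1nx(n,0)$, when it exists almost surely, is the \emph{cycle
time}. The growth rates of the largest and smallest coordinates were obtained from
Kingman's theorem by J.E.~Cohen~\cite{Coh} and J.-M.~Vincent~\cite{Vin}. For
matrices, F.~Baccelli~\cite{Bac} and D.~Hong~\cite{Hon} gave sufficient conditions
for the cycle time to exist.

T.~Bousch and J.~Mairesse~\cite{BM} introduced the uniformly topical maps, on which
our class $\U$ is modelled. They proved that $\frac1ny(n,0)$ converges when $A0$ is
integrable. Under a stronger integrability condition, they proved that the cycle
time exists if and only if this limit is deterministic. For matrices, the main
theorem of G.~Merlet~\cite{Mer06} gives three hypotheses, phrased on the graph of
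possibly finite entries, under which the limit is deterministic and explicit. It
leads to a necessary and sufficient condition in the i.i.d.\ case, which is not
sufficient for mixing sequences~\cite{Mer08}.

These statements concern one orbit, up to a bounded error. They do not cover initial
conditions with infinite coordinates, or with coordinates that differ by an amount
of order $n$. In particular they do not give the entries $A^n_{ij}$. For powers of a
single matrix, the entries are described by the CSR expansions of S.~Sergeev and
H.~Schneider~\cite{SS}. Extensions to some inhomogeneous products are given
in~\cite{KS}.

We improve the main theorem of~\cite{Mer06} in three ways. The three hypotheses are
dropped, the maps may be nonlinear, and the law of large numbers holds for the whole
map $A^n$ (Theorem~\ref{thmain}). The limit is a finite object
(Theorem~\ref{thflow}). Our growth condition is necessary for this uniform law,
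though not for the convergence of a single orbit. For matrices, we therefore also
treat the weaker integrability conditions of~\cite{Mer06} (Theorem~\ref{thmat}).

Two ideas come from elsewhere. Our exponents are Vincent's, for systems in which some
coordinates are frozen at $\pm\infty$. They are analogous to Gal'perin's rates for
monotone cellular automata (see~\cite{GT}). The limit is assembled from step initial
data, as in the front tracking method for conservation laws~\cite{Daf}. The proofs
use only classical theorems, mainly those of Birkhoff, Kingman and Kac.

The results and some examples are in Section~\ref{secres}, and the proofs are in
Section~\ref{secproofs}.

\section{Presentation of the results}\label{secres}
For $a\subset b\subset[d]$, let $e_{a,b}$ be the vector equal to $+\infty$ on $a$, to
$0$ on $b\setminus a$, and to $-\infty$ elsewhere. We write $\{x>h\}$ for
$\{i:x_i>h\}$.

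\begin{defi}[Skeleton]\
\begin{enumerate}[i)]
\item A \emph{Boolean map} is an order preserving map $\phi$ of the set $2^{[d]}$ of
subsets of $[d]$. We identify it with the element of $\U$ given by
$(\phi x)_i=\max_{a:\,i\in\phi a}\min_{j\in a}x_j$. Equivalently,
$\{\phi x>h\}=\phi\{x>h\}$ for every real $h$.
\item If $f\in\U$, then $fe_{a,a}$ is invariant under translations, so it equals
$e_{a',a'}$ for some $a'$. The Boolean map $\hf:a\mapsto a'$ is the \emph{skeleton}
of $f$. We set $\rho(f)=\|f-\hf\|$.
\end{enumerate}
\end{defi}
The skeleton of a product is the product of the skeletons, so that
$\rho(fg)\le\rho(f)+\rho(g)$. We will see that $\rho(f)$ is always finite. For a
matrix, $\hA$ is obtained by replacing the finite entries by $0$, and
$\rho(A)=\max_{A_{ij}\ne-\infty}|A_{ij}|$.

The following random objects replace the graph of~\cite{Mer06}. A subscript
$t\in\Z$ on $\cL$, $\X$, $\Pi$ or $\Phi$ means evaluation at $\theta^t\omega$.

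\begin{thdef}[Core]\label{thcore}
Let $\cL=\bigcap_{n}\hA^{-n}(2^{[d]})$. Almost surely, $\hA$ is an order isomorphism
from $\cL$ onto $\cL_1$, and there is a unique Boolean map $\Pi$ with values in $\cL$
such that $\hA^n\Pi=\hA^n$ for all large $n$. It is a projection onto $\cL$, and
$\hA\Pi=\Pi_1\hA$. We set
$$\X=\Pi(\Rb^d)=\{x:\{x>h\}\in\cL\text{ for every }h\in\R\}.$$
\end{thdef}

\begin{defi}
A \emph{flow} is a family $(\Phi^\tau)_{\tau\ge0}$ of order preserving, additively
homogeneous maps $\Rb^d\to\X$ such that $\Phi^0=\Pi$, $\|\Phi^1-\Pi\|<\infty$, and
$$\Phi^{\tau+\tau'}=\Phi^\tau\Phi^{\tau'},\qquad
\Phi^{\lambda\tau}(\lambda x)=\lambda\Phi^\tau x\quad(\lambda>0).$$
\end{defi}

\begin{theo}[Main theorem]\label{thmain}
The following assertions are equivalent.
\begin{enumerate}
\item[\rm(H)] With positive probability, $\limsup_n\frac1n\rho(A^n)<\infty$.
\item[\rm(L)] There is a random flow $\Phi$ such that
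$\frac1n\|A^n-\hA^n\Phi^n\|\to0$ a.s., that is
\begin{equation}\label{eqmain}
\sup_{x\in\Rb^d}\Big\|\frac1nA^n(nx)-\hA^n\Phi^1x\Big\|\longrightarrow0\quad\text{a.s.}
\end{equation}
\end{enumerate}
In that case $\Phi$ is almost surely unique, takes finitely many values, and
satisfies $\hA\Phi^\tau=\Phi_1^\tau\hA$.

The same statement holds for right products, with $\rho(A^{-n})$ in {\rm(H)} and
$\|A^{-n}-\Phi^n\hA^{-n}\|$ in {\rm(L)}. If $\rho(A)$ is integrable, both versions of
{\rm(H)} hold, and the two flows coincide.
\end{theo}

\begin{rem}
For matrices, $\rho(A)\in L^1$ is the integrability condition of the i.i.d.\ theorem
of~\cite{Mer06}. Condition (H) is strictly weaker. For instance, if a $3\times3$
matrix has bounded entries except for a finite $A_{12}\le0$ with arbitrary law, then
$\rho(A^2)$ and $\rho(A^3)$ are bounded, and (H) holds.
\end{rem}

The next theorem computes the flow. Since $\Phi^\tau=\Phi^\tau\Pi$, it is enough to
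do so on $\X$.

\begin{theo}[Description of the flow]\label{thflow}
Assume {\rm(H)}. Almost surely, the following holds.
\begin{enumerate}
\item For $a\subsetneq b$ in $\cL$, the largest and the smallest finite coordinates
of $\frac1nA^ne_{a,b}$ have limits $\gu(a,b)$ and $\gl(a,b)$. The vector
$v(a,b):=\Phi^1e_{a,b}$ is given, for $i\in b\setminus a$, by
\begin{equation}\label{eqminimax}
v_i(a,b)=\max_{\substack{c\in\cL\\ a\cup\{i\}\subset c\subset b}}\gl(a,c)
=\min_{\substack{c\in\cL\\ a\subset c\subset b\setminus\{i\}}}\gu(c,b).
\end{equation}
\item Starting from $x\in\X$, each finite coordinate $x_i$ moves at the constant speed
$v_i(\{x>x_i\},\{x\ge x_i\})$ until the first \emph{collision}, when two distinct
coordinates meet. The rule is then applied afresh. Every trajectory has fewer than
$2^{d^2}$ collision times.
\end{enumerate}
\end{theo}

We now specialize to the orbit of $0$.

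\begin{theo}[Cycle time]\label{thcycle}
Assume {\rm(H)} and $A(\R^d)\subset\R^d$ a.s. Let $L=v(\emptyset,[d])$. Then
$\frac1nx(n,0)-L\circ\theta^n\to0$ a.s. The limit points of $\frac1nx(n,0)$ are almost
surely the finitely many values that $L$ takes with positive probability.

The cycle time exists and equals $\chi\in\R^d$ if and only if, almost surely,
$\hA\chi=\chi$ and every coordinate $h$ of $\chi$ satisfies
$$\gl(\{\chi>h\},\{\chi\ge h\})=\gu(\{\chi>h\},\{\chi\ge h\})=h.$$
\end{theo}

\begin{theo}[Independent case]\label{thiid}
Assume moreover that the $A(n)$ are i.i.d. Let $\cR$ be the set of recurrent states of
the Markov chain $c_{n+1}=\hA(n)c_n$ on $2^{[d]}$. For $c\in\cR$, the limits that
define $\gl(\emptyset,c)$ (if $c\neq\emptyset$) and $\gu(c,[d])$ (if $c\ne[d]$) exist
a.s.\ and are deterministic. Almost surely,
$$\limsup_n\frac{x_i(n,0)}n=\max_{c\in\cR,\ i\in c}\gl(\emptyset,c),\qquad
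\liminf_n\frac{x_i(n,0)}n=\min_{c\in\cR,\ i\notin c}\gu(c,[d]).$$
Hence the cycle time exists if and only if this maximum equals this minimum for
every~$i$.
\end{theo}

For matrices the flow is linear. Below, products of matrices are max-plus products,
and $\tau\Lambda$ is the matrix with entries $\tau\Lambda_{ij}$.

\begin{theo}[Matrix case]\label{thmat}
Let $A$ be a random max-plus matrix. Then $\Pi$ is a matrix with entries in
$\{0,-\infty\}$.
\begin{enumerate}
\item Under {\rm(H)}, there is a random matrix $\Lambda$ such that
$\Phi^\tau=\tau\Lambda$ for $\tau>0$. Its finite entries lie in a deterministic set of
at most $d$ numbers, and
\begin{equation}\label{eqLambda}
\Lambda_{ij}=\max\{\Lambda_{kk}:\Pi_{ik}=\Pi_{kj}=0\},\qquad
\hA\Lambda=(\Lambda\circ\theta)\hA .
\end{equation}
Almost surely, for all $i,j$,
$$A^n_{ij}=n\,(\hA^n\Lambda)_{ij}+o(n),$$
the two sides being $-\infty$ at the same times for large $n$.
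\item Assume only that $\max_{ij}A_{ij}^+$ is integrable. There is still a random
matrix $\Lambda$ that satisfies~\eqref{eqLambda}, has its finite entries in a
deterministic set of at most $d$ numbers, and is such that, almost surely,
$$\exp\big(A^n_{ij}/n\big)-\exp\big((\hA^n\Lambda)_{ij}\big)\longrightarrow0$$
along a set of integers of density one.

If $A$ has no row of $-\infty$, then $\frac1ny(n,0)\to L:=\Lambda0$ a.s. If moreover
$$\zeta:=\max_{i:\,L_i\circ\theta>-\infty}\ \min_{j:\,L_j=L_i\circ\theta}A_{ij}^-$$
is integrable (an empty maximum being $0$ here), then
$\exp(x_i(n,0)/n)-\exp(L_i\circ\theta^n)\to0$ a.s.\ along all integers.
\end{enumerate}
\end{theo}

\begin{rem}
Under the three hypotheses of~\cite{Mer06}, $L$ is the deterministic vector found
there, and the condition $A^{\{m\}}0\in L^1$ of that paper makes $\zeta$ integrable.
The last two assertions thus give the form that its main theorem takes when the three
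hypotheses are removed. The mere convergence of $\frac1ny(n,0)$ is due to~\cite{BM}.

Part~1 also holds for $A=\log\circ M\circ\exp$, with $A^n_{ij}$ read as
$\log(M(n-1)\cdots M(0))_{ij}$. Indeed the map $A^n$ is within $\log d$ of this
max-plus matrix, and the proof is unchanged.
\end{rem}

We close this section with four examples. The first two illustrate the limit, and the
last two show the role of the assumptions.

\begin{ex}[\cite{Mer06}, after Mairesse]
Let $\theta$ exchange two points $\omega_0,\omega_1$, and let
$A(\omega_0)x=(x_2,x_1)$ and $A(\omega_1)x=(x_2+1,x_1)$. There is no cycle time. Here
$\Pi$ is the identity and $\Lambda$ is diagonal, with diagonal $(\frac12,0)$ at
$\omega_0$ and $(0,\frac12)$ at $\omega_1$. The whole oscillation is carried by the
permutation $\hA^n$.
\end{ex}

\begin{ex}[Collisions]
Take the constant sequence
$$Ax=\big(\min(x_1+1,\max(x_1,x_2)),\ \max(x_2-1,\min(x_1,x_2))\big).$$
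Its skeleton is the identity. If $x_1\le x_2$ and $m=\frac12(x_1+x_2)$, then
$\Phi^\tau x=(\min(x_1+\tau,m),\max(x_2-\tau,m))$. So averages appear in the limit,
and $\Phi^1$ need not be a min-max-plus function.
\end{ex}

\begin{ex}[Continuity at infinity]
This is a variant of an example of Gunawardena and Keane~\cite{GK}. Let $\psi$ be
nondecreasing and $1$-Lipschitz, with $\psi(0)=0$ and $\psi(n)/n$ not convergent. The map
$$fx=\big(x_1,\ \mathrm{median}(x_2-1,\ x_1+\psi(x_3-x_1),\ x_2+1),\ x_3+1\big)$$
of $\R^3$ is order preserving, additively homogeneous, and within distance $1$ of the
identity. Yet $f^n0=(0,\psi(n-1),n)$. Continuity on $\Rb^d$ therefore cannot be
dropped.
\end{ex}

\begin{ex}[One-sided integrability]
Let the $\xi_n$ be i.i.d.\ with $\P(\xi_n>t)=1/t$ for $t\ge1$, and let
$$A(n)x=\big(x_1,\ \max(x_2-\xi_n,\min(x_2,x_1-\xi_n))\big).$$
Then $A\le\hA=\mathrm{id}$, but $\frac1nx_2(n,0)=-\frac1n\max_{j<n}\xi_j$ has an
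atomless limit law. So part~2 of Theorem~\ref{thmat} does not extend to min-max-plus
functions.
\end{ex}

\section{Proofs}\label{secproofs}
\subsection{Skeletons}
\subsubsection{Cuts}
\begin{lem}
For every $f\in\U$, $\rho(f)$ is finite.
\end{lem}
\begin{proof}
Let $h\in\R$ and $a=\{x>h\}$, so that $e_{\emptyset,a}+h\le x\le e_{a,[d]}+h$. If
$\hf_i(x)>h$, then $f_i(e_{a,a})=+\infty$. Since $e_{\emptyset,a}+R\to e_{a,a}$ as
$R\to+\infty$, we get $f_i(e_{\emptyset,a})>-\infty$, and
$f_i(x)\ge h+f_i(e_{\emptyset,a})$. Likewise, if $\hf_i(x)\le h$, then
$f_i(e_{a,[d]})<+\infty$ and $f_i(x)\le h+f_i(e_{a,[d]})$. There are finitely many
pairs $(i,a)$.
\end{proof}

For reals $\alpha<\beta$, the \emph{cut} $\kappa=\kappa_{\alpha,\beta}$ replaces the
coordinates below $\alpha$ by $-\infty$ and those above $\beta$ by $+\infty$. A vector
is \emph{$g$-clear} of this cut if all its coordinates are at distance greater than
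$g$ from $\alpha$ and $\beta$. Boolean maps commute with cuts. Moreover, every finite
coordinate of $\hf x$ is a coordinate of $x$. Hence $fx$ is $(g-\rho(f))$-clear
whenever $x$ is $g$-clear.

For $R>0$, let $\eta_R(f)$ be the supremum of $|f_i(x)-f_i(x')|$ over all $i,x,x'$
such that $\hf_i(x)=0$ and $x,x'$ have the same projection on $[-R,R]^d$ (it is $0$
if there are none). These conditions force $\hf_i(x')=0$, so both values lie in
$[-\rho(f),\rho(f)]$. As $f$ is uniformly continuous on the compact space $\Rb^d$, we
obtain
\begin{equation}\label{eqeta}
\eta_R(f)\le2\rho(f),\qquad \lim_{R\to\infty}\eta_R(f)=0 .
\end{equation}

\begin{lem}\label{lemcut}
Let $F=f_m\cdots f_1$ with $f_j\in\U$. If $x$ is $(R+\sum_j\rho(f_j))$-clear of
$\kappa$, then $\|F\kappa x-\kappa Fx\|\le\sum_j\eta_R(f_j)$.
\end{lem}
\begin{proof}
By nonexpansiveness and induction, it suffices to treat one map $f$. Let
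$h=\hf_i(x)$. If $h>\beta$, then $\hf_i(\kappa x)=+\infty$ and $f_i(x)>\beta$, so both
$i$-th coordinates are $+\infty$. The case $h<\alpha$ is symmetric. Otherwise,
$f_i(x)$ and the interval $[h-R,h+R]$ lie in $(\alpha,\beta)$. Then $x$ and $\kappa x$
have the same projection on $[h-R,h+R]^d$, and the definition of $\eta_R$ applies
after a translation.
\end{proof}

\subsubsection{The core}
We prove Theorem-Definition~\ref{thcore}. The images $\hA^{-n}(2^{[d]})$ decrease,
so they equal $\cL$ for large $n$. Therefore $\hA(\cL)=\cL_1$ and $|\cL_1|\le|\cL|$.
By stationarity there is equality a.s., and $\hA$ is a bijection. The number of pairs
$a\subset b$ in $\cL_1$ is then at least the number in $\cL$. Again there is equality
a.s., so $\hA$ is an order isomorphism.

Call an interval $[s,t]$ \emph{saturated} if $\hA^{s,t}(2^{[d]})=\cL_t$. An interval
that contains a saturated one is saturated. For some $k$, the interval $[0,k]$ is
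saturated with positive probability. By Birkhoff's theorem, the set of $s$ such that
$[s,s+k]$ is saturated has a positive density on both half-lines, so its gaps in
$[-2n,2n]$ are $o(n)$. Thus there are a.s.\ integers $\ell_n=o(n)$ such that, for
large $n$,
\begin{equation}\label{eqsat}
\text{every interval of length $\ell_n$ that meets $[-n,n]$ is saturated.}
\end{equation}
For saturated $[s,t]$, the Boolean map $\Pi_s=(\hA^{s,t}|_{\cL_s})^{-1}\hA^{s,t}$ does
not depend on $t$. It is a projection onto $\cL_s$, and it is the only map with values
in $\cL_s$ such that $\hA^{s,t}\Pi_s=\hA^{s,t}$. Finally, $\hA\Pi$ and $\Pi_1\hA$ take
their values in $\cL_1$ and agree after composition with $\hA^{1,t}$ for large $t$.
Hence they are equal. \qed

\medskip
For $t\in\Z$, let $I_t:\cL\to\cL_t$ be the isomorphism given by $\hA^{0,t}$ if
$t\ge0$, and by the inverse of $\hA^{t,0}$ if $t<0$. We write $a_t=I_ta$. The Boolean
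maps $J_t=I_t\Pi$ and $K_t=I_t^{-1}\Pi_t$ satisfy
$$K_tJ_t=\Pi,\qquad J_tK_t=\Pi_t,\qquad \hA^{s,t}J_s=J_t,\qquad
J_te_{a,b}=e_{a_t,b_t}.$$
They are thus mutually inverse isometries between $\X$ and $\X_t$, and they preserve
the set of finite coordinates of a vector of these spaces.

\subsection{Main theorem}
We first show that a few properties determine at most one limit. We then check them
for every subsequential limit when $\rho(A)$ is integrable. The general case follows
by inducing.

\subsubsection{Uniqueness of the limit}
This part is deterministic. Fix $\cL$ and $\X$, a constant $C$, and numbers
$\gl(a,b)\le\gu(a,b)$ for $a\subsetneq b$ in $\cL$. An \emph{evolution} on a compact
interval $W$ is a family $(T_{s,t})_{s\le t\in W}$ of order preserving, additively
homogeneous maps of $\X$ such that:
\begin{enumerate}
\item[(E1)] $T_{t,u}T_{s,t}=T_{s,u}$ and $\|T_{s,t}x-x\|\le C(t-s)$,
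\item[(E2)] $T_{s,t}\kappa x=\kappa T_{s,t}x$ if $x$ is $C(t-s)$-clear of the cut $\kappa$,
\item[(E3)] the largest and smallest finite coordinates of $T_{s,t}e_{a,b}$ are
$(t-s)\gu(a,b)$ and $(t-s)\gl(a,b)$.
\end{enumerate}

\begin{lem}\label{lemuniq}
There is at most one evolution on $W$. If there is one on an interval of positive
length, then there is a semigroup $(\Phi^\tau)$ on $\X$ such that
$T_{s,t}=\Phi^{t-s}$ is the evolution on every interval, and
$\Phi^{\lambda\tau}(\lambda x)=\lambda\Phi^\tau x$.
\end{lem}
\begin{proof}
Let $T,T'$ be two evolutions. By (E1), trajectories are continuous and keep the same
infinite coordinates. We show that $T_{s,t}x=T'_{s,t}x$ by induction on the number $k$
of finite coordinates of $x$. The case $k=0$ is trivial. Call $x$ \emph{flat} if its
finite coordinates are equal.

\emph{Step 1: if $x$ is not flat, equality holds for $t$ close to $s$.} Let $x_i$ be
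finite, and let $\kappa$ be the cut at $x_i\pm\varepsilon$, with $\varepsilon$ small.
For $C(t-s)<\varepsilon$, (E1) and (E2) give $(T_{s,t}x)_i=(T_{s,t}\kappa x)_i$, and
likewise for $T'$. Since $\kappa x$ has fewer than $k$ finite coordinates, the
induction hypothesis applies.

\emph{Step 2: if $x$ is flat, equality holds for all $t$.} We may assume $x=e_{a,b}$.
If $\gl(a,b)=\gu(a,b)$, then (E3) gives the result. Otherwise, fix $r>s$ and let
$z=T_{s,r}x$. By (E3), $T_{r,t}z=T_{s,t}x$ is not flat for any $t\ge r$. The set of
$t\ge r$ such that $T_{r,t}z=T'_{r,t}z$ is closed and contains $r$. By Step~1 it
contains a right neighborhood in $W$ of each of its points. So it contains every
$t\ge r$ in $W$, and
$$\|T_{s,t}x-T'_{s,t}x\|=\|T'_{r,t}z-T'_{r,t}T'_{s,r}x\|\le\|z-T'_{s,r}x\|\le2C(r-s).$$
Now let $r$ decrease to $s$.

For general $x$, the set of $t$ such that $T_{s,t}x=T'_{s,t}x$ is closed and contains
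$s$. By the two steps, it contains a right neighborhood of each of its points. This
completes the induction.

The axioms are preserved by restriction, by translation of time, and by the dilation
that replaces $T_{s,t}x$ by $\lambda T_{s/\lambda,t/\lambda}(x/\lambda)$. So one
evolution yields an evolution on every compact interval. By uniqueness, these are
compatible with each other, and invariant under translations and dilations.
\end{proof}

\subsubsection{The exponents}\label{secexp}
In this part and the next, $\rho(A)$ is integrable. Let $C=\E\rho(A)$ and
$\rho_j=\rho(A(j))$. We use Birkhoff's theorem in the following form: for integrable
$\varphi$, almost surely,
\begin{equation}\label{eqbirk}
\max_{-n\le s\le t\le n}\Big|\sum_{s\le j<t}\varphi\circ\theta^j-(t-s)\E\varphi\Big|=o(n).
\end{equation}
In particular, sums of the $\rho_j$ over subintervals of $[-n,n]$ of length $o(n)$ are
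$o(n)$. For a non-ergodic system, \eqref{eqbirk} holds with the conditional
expectation given the invariant $\sigma$-field $\mathcal I$.

Let $\Omega'=\{(\omega,a,b):a\subsetneq b\text{ in }\cL(\omega)\}$, with the product of
$\P$ and the counting measure. The invertible map
$(\omega,a,b)\mapsto(\theta\omega,a_1,b_1)$ preserves this finite measure. The vector
$A^{s,t}e_{a_s,b_s}$ is within $\sum_{s\le j<t}\rho_j$ of $e_{a_t,b_t}$. Let $M_{s,t}$
be its largest finite coordinate. Since $A^{s,t}e_{a_s,b_s}\le e_{a_t,b_t}+M_{s,t}$,
we have $M_{s,u}\le M_{s,t}+M_{t,u}$.

Kingman's theorem~\cite{Kin} states that, for such a stationary subadditive process
with $M_{0,1}^+$ integrable, $M_{0,n}/n$ and $M_{-n,0}/n$ converge a.e.\ to the
invariant function
\begin{equation}\label{eqking}
\gu(a,b)=\inf_k\tfrac1k\,\E[M_{0,k}\mid\mathcal I].
\end{equation}
Let $W$ be either $[0,1]$ or $[-1,0]$. We claim that, almost surely,
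\begin{equation}\label{equnif}
\max_{s\le t\in nW\cap\Z}|M_{s,t}-(t-s)\gu(a,b)|=o(n).
\end{equation}
The lower bound follows from $M_{s,t}\ge M_{0,t}-M_{0,s}$ in the first case, and from
$M_{s,t}\ge M_{s,0}-M_{t,0}$ in the second. For the upper bound, split $[s,t]$ along
each residue class modulo $k$, and average over the classes:
$$M_{s,t}\le\frac1k\sum_{s\le j<t}M_{j,j+k}+3k\max_{|j|\le n+k}\rho_j .$$
Now apply~\eqref{eqbirk} on $\Omega'$, and take the infimum over $k$.

The smallest finite coordinate is superadditive. It gives in the same way an
invariant function $\gl(a,b)$, which satisfies the analogue of~\eqref{equnif}. The
finite set of all the numbers $\gu(a,b)$ and $\gl(a,b)$ is a $\theta$-invariant
function of $\omega$, hence is deterministic.

\subsubsection{Convergence in the integrable case}
Fix $\omega$ such that~\eqref{eqsat} and~\eqref{equnif} hold, and such
that~\eqref{eqbirk} holds for $\rho(A)$ and for $\eta_R(A)$, $R=1,2,\dots$ Define maps
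of $\X$ by
$$B_{s,t}=K_tA^{s,t}J_s .$$
Uniformly in $-n\le s\le t\le n$ and $x\in\X$, we have
\begin{equation}\label{eqconj}
\|A^{s,t}J_sx-J_tB_{s,t}x\|=o(n).
\end{equation}
Indeed, let $r=\max(s,t-\ell_n)$. The vector $z=\hA^{r,t}A^{s,r}J_sx$ lies in $\X_t$,
because either $r=s$ or $[r,t]$ is saturated. It is within
$\sum_{r\le j<t}\rho_j=o(n)$ of $A^{s,t}J_sx$. Since $J_tB_{s,t}=\Pi_tA^{s,t}J_s$ and
$\Pi_tz=z$, this proves~\eqref{eqconj}.

For $s\le t$ in $W$, set
$T^n_{s,t}x=\frac1nB_{\lfloor ns\rfloor,\lfloor nt\rfloor}(nx)$. These maps of $\X$ are
order preserving and additively homogeneous. They have the following properties, with
errors that are uniform in all the variables.
\begin{enumerate}[i)]
\item By~\eqref{eqconj}, $\|T^n_{t,u}T^n_{s,t}x-T^n_{s,u}x\|\to0$. Since
$K_t\hA^{s,t}J_s=\Pi$, \eqref{eqbirk} gives $\|T^n_{s,t}x-x\|\le C(t-s)+o(1)$.
\item For fixed $\varepsilon>0$, $\|T^n_{s,t}\kappa x-\kappa T^n_{s,t}x\|\to0$ over all
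cuts $\kappa$ and all $x$ that are $(C(t-s)+\varepsilon)$-clear of $\kappa$. Indeed,
Lemma~\ref{lemcut} and~\eqref{eqbirk} bound this distance by $\E\eta_R(A)+o(1)$ for
each $R$. By~\eqref{eqeta} and dominated convergence, $\E\eta_R(A)\to0$.
\item By~\eqref{equnif} and~\eqref{eqconj}, $T^n$ satisfies (E3) up to $o(1)$.
\end{enumerate}
The space $\X$ is a finite disjoint union of closed subsets of Euclidean spaces. By
i) and nonexpansiveness, the functions $(s,t,x)\mapsto T^n_{s,t}x$ are locally bounded,
and uniformly Lipschitz up to an additive $o(1)$. By the Arzel\`a--Ascoli argument,
every subsequence has a locally uniformly convergent subsequence. By i)--iii), its
limit is an evolution. Lemma~\ref{lemuniq} then shows that $T^n_{s,t}\to\Phi^{t-s}$
locally uniformly, with the same semigroup $\Phi$ for both choices of $W$.

This convergence is uniform on all of $\X$. To see it, let $x_i$ be finite, and
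translate so that $x_i=0$. Put $g=C+1$. One of the $d$ numbers $3g,6g,\dots,3dg$ is at
distance greater than $g$ from all the coordinates of $x$. Call it $\beta$, and choose
$\alpha<0$ in the same way. By i), ii) and (E2), replacing $x$ by
$\kappa_{\alpha,\beta}x$ changes $(T^n_{s,t}x)_i$ by a uniform $o(1)$, and does not
change $(\Phi^{t-s}x)_i$. The vector $\kappa_{\alpha,\beta}x$ lies in a fixed compact
subset of $\X$. We have proved that
\begin{equation}\label{eqB}
\max_{s\le t\in nW\cap\Z}\ \sup_{x\in\X}\|B_{s,t}x-\Phi^{t-s}x\|=o(n).
\end{equation}

Extend $\Phi^\tau$ to $\Rb^d$ as $\Phi^\tau\Pi$. This is a flow. It is determined by
$\Pi$, $\gu$ and $\gl$, so it is measurable and takes finitely many values. As the
exponents are invariant, conjugation by $J_1$ maps the evolution at $\omega$ to the
evolution at $\theta\omega$. Together with $\hA\Pi=\Pi_1\hA$, this gives
$\hA\Phi^\tau=\Phi^\tau_1\hA$.

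For $s=0$ and for $s=-n$, \eqref{eqsat} gives
$\hA^{s,s+\ell_n}\Pi_s=\hA^{s,s+\ell_n}$. Hence
$$\|A^{s,s+n}-A^{s,s+n}\Pi_s\|\le2\sum_{s\le j<s+\ell_n}\rho_j=o(n).$$
Write $\approx$ for equality up to a uniform $o(n)$. By~\eqref{eqconj} and~\eqref{eqB},
$$A^n\approx A^nJ_0\approx J_n\Phi^n=\hA^n\Phi^n,\qquad
A^{-n}\approx A^{-n}J_{-n}K_{-n}\approx\Phi^nK_{-n}=\Phi^n\hA^{-n}.$$
This proves both laws of large numbers when $\rho(A)$ is integrable.

\subsubsection{Removing the moment condition}
Assume (H). Since each $\rho(A^n)$ is finite, there is a constant $Q$ such that
$G=\{\rho(A^n)\le Qn\text{ for all }n\ge1\}$ has probability $p>0$. Let $\nu$ be the
return time to $G$. The induced system is invertible and ergodic. The map $A^\nu$
satisfies $\rho(A^\nu)\le Q\nu$, which is integrable by Kac's lemma. Its core and its
projection are the restrictions of $\cL$ and $\Pi$ to $G$. Let $\Psi$ be its flow.

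On $G$, set $\Phi^\tau=\Psi^{p\tau}$. Elsewhere, set $\Phi^\tau=K_t\Phi_t^\tau J_t$,
where $t$ is any time such that $\theta^t\omega\in G$. By the equivariance of $\Psi$,
this does not depend on $t$. The flow $\Phi$ takes finitely many values and satisfies
$\hA\Phi^\tau=\Phi_1^\tau\hA$. On $\X$ it still defines an evolution, with constants
multiplied by $p$.

Let $t_0<t_1<\cdots$ be the nonnegative visit times to $G$, and let
$t_m\le n<t_{m+1}$. Then $m/n\to p$ and $n-t_m=o(n)$ a.s. We have
$\rho(A^{t_m,n})\le Q(n-t_m)$ and $\rho(A^{t_0})<\infty$. Therefore
$$A^n\approx\hA^{t_m,n}A^{t_0,t_m}\hA^{t_0}
\approx\hA^{t_0,n}\Phi_{t_0}^{m/p}\hA^{t_0}=\hA^n\Phi^{m/p}\approx\hA^n\Phi^n .$$
This is (L).

For right products, take $G=\{\rho(A^{-n})\le Qn\text{ for all }n\ge1\}$. Again
$\rho(A^\nu)\le Q\nu$, because $\theta^\nu\omega\in G$, and we define $\Phi$ as before.
Let $t_0>t_1>\cdots$ be the nonpositive visit times, and let $t_m\ge-n>t_{m+1}$. Then
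$\rho(A^{-n,t_m})\le Q(n+t_m)=o(n)$, so
$$A^{-n}\approx\hA^{t_0,0}A^{t_m,t_0}\hA^{-n,t_m}\approx\Phi^{m/p}\hA^{-n}
\approx\Phi^n\hA^{-n}.$$

Conversely, for large $n$ we have $\hA^n=\hA^n\Pi$ and $\hA^{-n}=\Pi\hA^{-n}$. Since
$\|\Phi^n-\Pi\|=n\|\Phi^1-\Pi\|$, each version of (L) implies the corresponding version
of (H). Finally, $\hA^n$ is an isometry on $\X$, and the image of $\hA^{-n}$ contains
$\X$. So each version of (L) determines $\Phi^1$, and hence the flow. This completes
the proof of Theorem~\ref{thmain}. \qed

\subsection{Description of the flow}
We prove Theorem~\ref{thflow}. The map $\hA^n$ preserves the set of finite coordinates
on $\X$. So~\eqref{eqmain} shows that the limits $\gu(a,b)$ and $\gl(a,b)$ exist, and
that they are the extreme finite coordinates of $v(a,b)$. They are thus the constants
of (E3). By scaling, $\Phi^\tau e_{a,b}=\tau v(a,b)$ for $\tau>0$.

\begin{lem}\label{lemfan}
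Let $z\in\X$, $a=\{z=+\infty\}$ and $b=\{z>-\infty\}$, with $a\ne b$. Then $z=v(a,b)$
if and only if every finite coordinate $h$ of $z$ satisfies
$$\gl(\{z>h\},\{z\ge h\})=\gu(\{z>h\},\{z\ge h\})=h.$$
\end{lem}
\begin{proof}
Call $z$ a \emph{fan} if $\Phi^\tau z=(1+\tau)z$ for all small $\tau$. By scaling and
the semigroup property, this then holds for all $\tau\ge0$. The vector $v(a,b)$ is a
fan. Conversely, a fan $z$ satisfies $\|(1+\tau)z-\tau v(a,b)\|\le\|z-e_{a,b}\|$ for
all $\tau>0$, so $z=v(a,b)$.

Apply (E2) to narrow cuts around each finite coordinate $h$. It shows that $z$ is a
fan if and only if all the vectors $e_{\{z>h\},\{z\ge h\}}+h$ are fans. By the first
paragraph, this is the stated condition.
\end{proof}

It follows that, if $c=\{v(a,b)\ge h\}$ lies strictly between $a$ and $b$, then
$v(a,c)$ and $v(c,b)$ coincide with $v(a,b)$ on $c\setminus a$ and on $b\setminus c$
respectively.

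For $a\subset c\subset b$ we have $e_{a,c}\le e_{a,b}\le e_{c,b}$. So $v_i(a,b)$ is at
least the maximum in~\eqref{eqminimax}, and at most the minimum. With $v=v(a,b)$, the
choices $c=\{v\ge v_i\}$ and $c=\{v>v_i\}$ give equality. This proves part~1.

For $x\in\X$, let $V_i(x)=v_i(\{x>x_i\},\{x\ge x_i\})$ if $x_i$ is finite, and
$V_i(x)=0$ otherwise. Narrow cuts and (E2) give $\Phi^\tau x=x+\tau V(x)$ for small
$\tau$. By Lemma~\ref{lemfan}, $V(x+\tau V(x))=V(x)$ before the first collision. By
continuity, the formula is therefore valid up to that collision.

It remains to count the collisions. We will use the following consequence of (E2) and
continuity: as long as a group of consecutive finite coordinates stays apart from the
others, it evolves as if those above were $+\infty$ and those below were $-\infty$.
Let $N_k$ be the supremum of the number of intervals into which collision times divide
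$[0,\infty)$, over trajectories with at most $k$ finite coordinates. We have $N_0=1$,
and we show that $N_k\le2^dN_{k-1}$.

Let $a=\{x=+\infty\}$. Just after a given time, let $c\setminus a$, with $c\supset a$,
be the set of indices of the largest finite coordinate. This group moves at speed
$\sigma(c):=\gl(a,c)=\gu(a,c)$ until another coordinate reaches it. Call this period
a \emph{phase}. During a phase, the lower coordinates follow a trajectory with fewer
finite coordinates. So a phase contains at most $N_{k-1}$ intervals.

Suppose that the phase ends when the coordinates of $b\setminus c$ reach the top
group. The next phase has $c'=\{v(a,b)\ge\gu(a,b)\}$ and $\sigma(c')=\gu(a,b)$. Since
$v(a,b)\ge v(a,c)$, we have $\sigma(c')\ge\sigma(c)$, and $c'\supset c$ in case of
equality.

Moreover $c'\ne c$. Otherwise $v(c,b)$ would coincide with $v(a,b)$ on $b\setminus c$,
and so $\gu(c,b)<\sigma(c)$. But shortly before the collision, the group
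$b\setminus c$ is apart from the other coordinates. By comparison with a translate of
$e_{c,b}$, its maximum then increases by at most $\gu(c,b)$ per unit of time. It could
not reach the top group.

Hence the pair $(\sigma(c),|c|)$ increases strictly, in lexicographic order, from one
phase to the next. No set $c$ occurs twice, so there are at most $2^d$ phases. This
gives $N_d\le2^{d^2}$. \qed

\subsection{Cycle time}
We prove Theorem~\ref{thcycle}. As $A0$ is finite, $\hA0=0$. So $\emptyset$ and $[d]$
belong to $\cL$, and $L=\Phi^10$. By equivariance, $\hA^nL=L\circ\theta^n$.
Then~\eqref{eqmain} with $x=0$ gives $\frac1nx(n,0)-L\circ\theta^n\to0$. By ergodicity,
$L\circ\theta^n$ visits infinitely often each value of positive probability, and
takes no other value.

In particular, the cycle time exists and equals $\chi$ if and only if $L=\chi$ a.s. If
so, then $\hA\chi=\chi$, and Lemma~\ref{lemfan} gives the condition on the exponents.
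Conversely, $\hA\chi=\chi$ a.s.\ implies $\chi\in\X$. The condition on the exponents
then gives $\chi=L$, by the same lemma. \qed

\subsection{Independent case}
We prove Theorem~\ref{thiid}. The core $\cL$ depends only on the $A(n)$ with $n<0$,
and $\hA$ maps it bijectively onto $\cL_1$. So $c\mapsto\P(c\in\cL)$ is an invariant
measure of the chain, and it is carried by $\cR$. Conversely, if $c\in\cR$, then
$c=\hA^nc\in\cL_n$ for infinitely many $n$. Thus $\cR=\{c:\P(c\in\cL)>0\}$.

Let $c\in\cR\setminus\{\emptyset\}$. On $\{c\in\cL\}$, the limit
$g(c)=\gl(\emptyset,c)$ exists, lies in a deterministic finite set, and satisfies
$g(c)=g(\hA^nc)\circ\theta^n$ for every $n$. These properties involve only the $A(n)$
with $n\ge0$, which are independent of the event $\{c\in\cL\}$. They therefore hold
almost surely. Setting $u(c)=\E g(c)$, we get
$$\E[g(c)\mid A(0),\dots,A(n-1)]=u(\hA^nc).$$
This martingale converges a.s.\ to $g(c)$. By recurrence, it equals $u(c)$ infinitely
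often. So $g(c)$ is deterministic. The same argument applies to $\gu(c,[d])$.

By Theorem~\ref{thcycle}, the upper and lower limits of $\frac1nx_i(n,0)$ are the
essential supremum and the essential infimum of $L_i$. The two expressions
in~\eqref{eqminimax} give the announced values. \qed

\subsection{Matrix case}
We prove Theorem~\ref{thmat}. The skeleton of a matrix preserves unions and the empty
set. So $\cL$ contains $\emptyset$ and is stable under unions, and $\Pi$, $J_t$, $K_t$
preserve unions and the empty set. They are thus matrices with entries in
$\{0,-\infty\}$.

\subsubsection{Under condition (H)}
By~\eqref{eqmain}, $\Phi^1$ is the uniform limit of the matrices $\frac1nK_nA^n$. It is
therefore a matrix $\Lambda$, with skeleton $\Pi$. By scaling,
$\Phi^\tau=\tau\Lambda$. The asymptotics of $A^n_{ij}$ follow from~\eqref{eqmain} with
$x=e_{\emptyset,\{j\}}$, and the second identity in~\eqref{eqLambda} is the
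equivariance of $\Phi$.

Let $\lambda$ be the maximum in~\eqref{eqLambda}. Since $\Lambda=\Pi\Lambda\Pi$, we have
$\Lambda_{ij}\ge\lambda$. Conversely, suppose that $\Lambda_{ij}$ is finite. The
$m$-th max-plus power of $\Lambda$ is $m\Lambda$. So there is a path of length $m$ from
$j$ to $i$ with $\Lambda$-weight $m\Lambda_{ij}$. It splits into cycles and fewer than
$d$ other arcs. A cycle of length $\ell$ through $k$ weighs at most
$\ell\Lambda_{kk}$. Such a node $k$ satisfies $\Pi_{ik}=\Pi_{kj}=0$, because
$\Pi^2=\Pi$. Hence $m\Lambda_{ij}\le m\lambda+O(1)$, and $\Lambda_{ij}=\lambda$.

In particular, $\Lambda$ has at most $d$ distinct finite entries. Since
$\Lambda\circ\theta=\hA\Lambda K_1$, every finite entry of $\Lambda\circ\theta$ is an
entry of $\Lambda$. By stationarity and ergodicity, the set of finite entries is
deterministic.

\subsubsection{Under one-sided integrability}
For an integer $r\ge0$, let $A^{(r)}$ be obtained by raising to $-r$ the finite entries
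of $A$ that are below $-r$. It has the same skeleton as $A$, and $\rho(A^{(r)})$ is
integrable. The associated matrices $\Lambda^{(r)}$ decrease to a matrix $\Lambda$. The
identities~\eqref{eqLambda} pass to the limit. So does the deterministic set of at
most $d$ values, along a subsequence. Since $A\le A^{(r)}$ for every $r$, part~1 and
Theorem~\ref{thmain} give all the required upper bounds, along all integers.

For the lower bounds, fix $k$ with $\Lambda_{kk}>-\infty$, so that $\Pi_{kk}=0$. Let
$b=\Pi\{k\}$, which contains $k$. Let $a\in\cL$ be the union of the members of $\cL$
that are contained in $b$ and do not contain $k$. A member of $\cL$ that contains $k$
contains $b$. Hence
\begin{equation}\label{eqcover}
c\in\cL_t,\quad c\subset b_t,\quad c\not\subset a_t\quad\Longrightarrow\quad c=b_t .
\end{equation}
Define $M_{s,t}$ as in Section~\ref{secexp}. It is the largest weight
$\sum_{s\le u<t}A_{i_{u+1}i_u}(u)$ of a path such that $i_u\in b_u\setminus a_u$ for all
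$u$. By Kingman's theorem, $M_{0,n}/n$ and $M_{-n,0}/n$ have a common limit $\mu$.
By~\eqref{eqking} and monotone convergence, $\mu=\inf_r\gu^{(r)}(a,b)$, where
$\gu^{(r)}$ is the exponent of $A^{(r)}$. Since $e_{\emptyset,\{k\}}\le e_{a,b}$ and
$k\in b\setminus a$, we have $\Lambda^{(r)}_{kk}\le\gu^{(r)}(a,b)$. Therefore
$\mu\ge\Lambda_{kk}$.

Let $w=w(t)\ge1$ be the least integer such that $[t-w,t]$ is saturated, and let
$Z_t=\rho(A^{t-w,t})$. This is a stationary sequence of finite random variables. We
claim that
\begin{equation}\label{eqlow}
\max_{j\in b_s}A^{s,t}_{ij}\ge M_{s,t}-2Z_t\qquad
\text{for }i\in b_t\text{ and }s\le t-w(t).
\end{equation}
Indeed, let $l$ be the position at time $t-w$ of an optimal path for $M_{s,t}$. The set
$\hA^{t-w,t}\{l\}$ belongs to $\cL_t$, is contained in $b_t$, and is not contained in
$a_t$. By~\eqref{eqcover} it contains $i$. The last $w$ arcs of the path weigh at most
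$Z_t$. They can be replaced by a path from $l$ to $i$ of weight at least $-Z_t$. This
proves~\eqref{eqlow}.

Taking $t=0$ and $s=-n$ gives $\liminf\frac1ny_i(n,0)\ge\Lambda_{kk}$ whenever
$\Pi_{ik}=0$. By~\eqref{eqLambda}, it follows that $\frac1ny(n,0)\to\Lambda0$.

Next, choose $N$ such that $[0,N]$ is saturated. If $\Pi_{kj}=0$, then
$b\subset\Pi\{j\}$, so $b_N\subset\hA^N\{j\}$. For large $n$ and $i\in b_n$,
\eqref{eqlow} then gives
$$A^n_{ij}\ge M_{N,n}-2Z_n-\rho(A^N)\ge n\Lambda_{kk}-2Z_n-o(n).$$
By~\eqref{eqLambda}, $(\hA^n\Lambda)_{ij}$ is the largest $\Lambda_{kk}$ over the $k$
such that $\Pi_{kj}=0$ and $i\in\hA^n\Pi\{k\}$. This proves the convergence of the
entries along $D=\{n:Z_n\le\sqrt n\}$. This set has density one, by Birkhoff's theorem.

Finally, suppose that $A$ has no row of $-\infty$ and that $\zeta$ is integrable. Then
$\hA L=L\circ\theta$. Taking the maximum over $j$ gives the assertion on $x(n,0)$ along
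$D$. For a general large $n$, let $t=\max(D\cap[0,n])$, so that $n-t=o(n)$. Let
$L_i\circ\theta^n$ be finite. Starting from $i$ at time $n$, follow backwards the arcs
that achieve the minimum in the definition of $\zeta$. We reach at time $t$ a node $l$
such that $L_l\circ\theta^t=L_i\circ\theta^n$ and
$$x_i(n,0)\ge x_l(t,0)-\sum_{t\le u<n}\zeta\circ\theta^u .$$
The sum is $o(n)$ by~\eqref{eqbirk}. This gives the lower bound along all integers.
\qed

\end{document}
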